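\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\low}{\mu_{\mathrm{low}}}
\newcommand{\up}{\mu_{\mathrm{up}}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Short Proofs of Coverage Bounds and Minimax Limits for\\
Conformalized Quantile Regression under Known Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Isaev, Conrad, Belomestny, Moulines
and Samsonov on conformalized quantile regression (CQR) under known covariate
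shift. Their $L^p$ bounds for interval length and conditional coverage, with
and without shift, follow from the concentration of a sample mean at two
deterministic thresholds. No uniform convergence or quantile inversion is
needed. Their scalar and $K$-threshold minimax lower bounds follow from the
Cauchy--Schwarz inequality, applied to the number of thresholds whose sign
agrees with a random sign. No packing, decoding or Fano inequality is needed.
Our hypotheses are no stronger than the original ones, and our constants are no
worse.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 62G08, 62G15, 62C20.

\section{Introduction}

A split conformal set $\widehat C$ is a sublevel set of a fitted score, with a
threshold chosen on $m$ held-out observations \cite{vovk2005}. It satisfies
\[
\PP\{Y\in\widehat C(X)\}\ge1-\alpha,
\]
and reweighting preserves this inequality when the covariate law changes from
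$P_X$ to $Q_X$ with a known likelihood ratio \cite{tibshirani}. The inequality
is an average over data and covariates. It does not say how close the realized
profile
\[
\Cov_{\widehat C}(x)=P_{Y\mid X=x}\bigl(\widehat C(x)\bigr)
\]
is to the constant $1-\alpha$.

Isaev et al.~\cite{isaev} study this question for CQR \cite{romano}, and their
answer has two halves. Write $\rho=1+\chi^2(Q_X\Vert P_X)$. First, the profile
and the interval length are close in $L^p(Q_X)$ to those of the oracle
interval, with a calibration error of order $\sqrt{\rho/m}$. Second, for a
fixed score and a target with $K$ atoms, no threshold rule can beat the order
$\sqrt{\rho K/m}$.

They obtain the first half by controlling the empirical score distribution
uniformly and then inverting it. Uniform control comes from the
Dvoretzky--Kiefer--Wolfowitz inequality without shift, and from symmetrization,
Doob's inequality and Bousquet's inequality under shift. For the second half
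they clip the thresholds and compute the coverage as a function of the clipped
value. They then apply Le Cam's method for one atom. For $K$ atoms they use a
Varshamov--Gilbert packing, a nearest-codeword test and Fano's inequality.

We replace these steps by the monotonicity of coverage in the threshold. For
the upper bound it suffices to inspect two thresholds. For the lower bound it
suffices to inspect the threshold zero. This paper provides:
\begin{itemize}
\item one argument for the length and coverage bounds with and without shift,
which are Theorems~2 and~5 and Propositions~1 and~4 of \cite{isaev}
(Theorem~\ref{th:upper} and Corollary~\ref{cor:source});
\item one argument for both minimax lower bounds, which are Theorems~6 and~8
of \cite{isaev} (Theorem~\ref{th:lower});
\item the matching upper bounds, which are Propositions~7 and~9 of
\cite{isaev} (Proposition~\ref{prop:match}).
\end{itemize}
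The only concentration inequalities we use are those of Hoeffding and
Bernstein, and no result of \cite{isaev} is assumed. We do not revisit the
direct $L^1$ bound of that paper or its application to sparse ReLU networks.

\section{Related Work}

\paragraph{Calibration at a fixed threshold}
Bounding a sample quantile through the empirical distribution function at two
fixed points is classical \cite[Section~2.3.2]{serfling}, and it underlies the
training-conditional guarantees of Vovk~\cite{vovk2012} and Duchi~\cite{duchi}.
The closest precursor of our upper bound is due to Pournaderi~\cite{sharp}. He
carried this idea to covariate shift by keeping the weights inside centered
summands, and Lemma~\ref{lem:cal} is an adaptation of his argument. He bounds
the target marginal coverage of the weighted quantile without the test-point
atom, and notes that his over-coverage bounds do not transfer to the exact
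conformal rule. We treat the exact rule at all test points at once, and deduce
the $L^p$ bounds from it. Another short treatment of marginal coverage
\cite[Theorem~3.2(a)]{sketch} includes the test-point atom, at the cost of a
factor $\sqrt{\log m}$.

\paragraph{Fixed-score lower bounds}
Areces et al.~\cite{areces} prove an expected lower bound without shift by
perturbing the score law at finitely many covariate values. Short two-point
bounds under shift appear in \cite{sharp} and \cite[Theorem~3.2(b)]{sketch}.
The former plays over-coverage under one law against under-coverage under
another, as we do at each atom. Both concern a single threshold, and their
stated constants are smaller than the one in \cite[Theorem~6]{isaev}. We know
of no proof of the high-probability $K$-threshold bound other than that of
\cite{isaev}.

\paragraph{Lower bounds without packings}
Comparing hypotheses coordinatewise on a hypercube goes back to
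Assouad~\cite{assouad}. Duchi and Wainwright~\cite{dw} replace packings by
small-ball probabilities, and Chen et al.~\cite{chen} and Esposito et
al.~\cite{esposito} develop this principle for $\chi^2$ and other divergences.
Our Cauchy--Schwarz step is an elementary instance of it. What we add is the
reduction of the coverage loss to a count that is exactly binomial under the
reference law.

\section{Split CQR}

The setting is that of \cite{isaev}. Fix $\alpha\in(0,1)$ and put
$\tau=1-\alpha$. Covariates take values in a measurable space $\mathcal X$, and
the real response has conditional law $P_{Y\mid X=x}$ with distribution
function $F_x$. Let $a^\star(x)$ and $b^\star(x)$ be the quantiles of $F_x$ at
levels $\alpha/2$ and $1-\alpha/2$. The oracle interval is
$C^\star(x)=[a^\star(x),b^\star(x)]$.

\medskip\noindent\textbf{A1.}
\emph{For some $0<\low\le\up<\infty$ and $r_0>0$, the following holds at every
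$x$ in a measurable set $\mathcal X_0$ of full $P_X$-measure. Each bounded
interval $[u,v]$ has conditional mass at most $\up(v-u)$. For
$z\in\{a^\star(x),b^\star(x)\}$ and $0\le h\le r_0$, each of $[z-h,z]$ and
$[z,z+h]$ has conditional mass at least $\low h$.}

\medskip
In particular, for $x\in\mathcal X_0$ the function $F_x$ is $\up$-Lipschitz and
$F_x(b^\star(x))-F_x(a^\star(x))=\tau$.

A training sample of size $n$ and an independent calibration sample
$(X_j,Y_j)_{j\le m}$ are drawn i.i.d.\ from $P_X\otimes P_{Y\mid X}$. The
training sample yields real-valued estimates $\tilde a,\tilde b$, jointly
measurable in that sample and in $x$.

\medskip\noindent\textbf{A2($p$).}
\emph{For all $n$ and $\delta\in(0,1)$, each of
$\|\tilde a-a^\star\|_{L^p(P_X)}$ and $\|\tilde b-b^\star\|_{L^p(P_X)}$ is at
most $\epsilon_p(n,\delta)$ with probability at least $1-\delta$.}

\medskip
The sorted endpoints and the CQR score are
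\[
\hat a=\tilde a\wedge\tilde b,\qquad \hat b=\tilde a\vee\tilde b,\qquad
\widehat S(x,y)=\max\{\hat a(x)-y,\;y-\hat b(x)\}.
\]

\section{Known Covariate Shift}

Test pairs follow $Q_X\otimes P_{Y\mid X}$.

\medskip\noindent\textbf{L1.}
\emph{$Q_X$ has a known density $w$ with respect to $P_X$, and
$0\le w\le\wmax<\infty$.}

\medskip
Then $\rho=\int w^2\,\mathrm dP_X$, and $w>0$ holds $Q_X$-almost everywhere.

\paragraph{Weighted calibration}
Given a score $S$, write $S_j=S(X_j,Y_j)$. For $w(x)>0$, the threshold
$\hat q(x)$ of Tibshirani et al.~\cite{tibshirani} is the $\tau$-quantile of the
probability measure proportional to
$\sum_jw(X_j)\delta_{S_j}+w(x)\delta_{+\infty}$. Clearing the denominator
gives, for every $t\in\R$,
\begin{equation}\label{eq:dual}
\hat q(x)\le t\iff H(t)\ge\frac{\tau w(x)}m,
\qquad
H(t)=\frac1m\sum_{j=1}^mw(X_j)\bigl(\ind{S_j\le t}-\tau\bigr).
\end{equation}
This also shows that $\hat q$ is measurable. Weighted CQR takes $S=\widehat S$
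and outputs $\widehat C(x)=\{y:\widehat S(x,y)\le\hat q(x)\}$. If $w\equiv1$,
then \eqref{eq:dual} asks for at least $\lceil(m+1)\tau\rceil$ scores at or
below $t$, so $\widehat C$ is ordinary split CQR.

\paragraph{Target guarantees}
For $\ell>0$, define
\begin{equation}\label{eq:radii}
\eta(\ell)=\min\left\{\wmax\sqrt{\frac{\ell}{2m}},\;
\sqrt{\frac{2\rho\ell}m}+\frac{\wmax\ell}{3m}\right\},
\qquad
\gamma(\ell)=\eta(\ell)+\frac{\tau\wmax}m.
\end{equation}

\begin{theorem}\label{th:upper}
Let $p\in[1,\infty]$ and assume \textup{A1, A2($p$)} and \textup{L1}. Given
$\delta\in(0,1)$ and $n,m\ge1$, put $\ell=\log(4/\delta)$, $\eta=\eta(\ell)$,
$\gamma=\gamma(\ell)$ and $\varepsilon=\wmax^{1/p}\epsilon_p(n,\delta/4)$, with
$\wmax^{1/\infty}=1$. Suppose that
\begin{equation}\label{eq:loc}
2\up\varepsilon+\eta\le\tau,\qquad 2\up\varepsilon+\gamma\le2\low r_0.
\end{equation}
Then, on a single event of probability at least $1-\delta$ determined by the
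two samples, $\hat q$ is finite on $\{w>0\}$ and
\begin{align}
\bigl\||\widehat C|-|C^\star|\bigr\|_{L^p(Q_X)}
&\le2\Bigl(1+\frac\up\low\Bigr)\varepsilon+\frac\gamma\low,\label{eq:len}\\
\bigl\|\Cov_{\widehat C}-(1-\alpha)\bigr\|_{L^p(Q_X)}
&\le2\up\Bigl(1+\frac\up\low\Bigr)\varepsilon+\frac\up\low\,\gamma.\label{eq:cov}
\end{align}
\end{theorem}

See Appendix~\ref{app:upper} for the proof. The statements of \cite{isaev}
follow by comparing constants.

\begin{corollary}\label{cor:source}
Keep the assumptions and notation of Theorem~\ref{th:upper}, except for
\eqref{eq:loc}, and put $r_-=r_0\wedge\tau/(2\up)$.
\begin{enumerate}
\item[(a)] Let $\eta^w_m=9\sqrt{\rho\ell/m}+4\wmax\ell/(3m)$. If
$2\up\varepsilon+(2-\alpha)\eta^w_m<2\low r_-$, the conclusions hold with
$(2-\alpha)\eta^w_m+\tau\|w\|_{L^p(Q_X)}/m$ in place of $\gamma$.
\item[(b)] Let $w\equiv\wmax=1$, $\eta_m=\sqrt{\ell/(2m)}$ and
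$s_m=\lceil(m+1)\tau\rceil/m-\tau$. If $2\up\varepsilon+\eta_m\le2\low r_-$ and
$2\up\varepsilon+\eta_m+s_m\le2\low r_0$, the conclusions hold with
$\eta_m+s_m$ in place of $\gamma$.
\end{enumerate}
\end{corollary}

Part (a) is Proposition~4 and Theorem~5 of \cite{isaev}, without the second
localization condition imposed there. Part (b) is Proposition~1 and Theorem~2
of that paper.

\paragraph{Discussion}
The threshold varies with the test point, which might suggest that uniform
control of $H$ is needed. In \eqref{eq:dual}, however, the test point enters
only through a level in $(0,\tau\wmax/m]$. One value of $t$ with $H(t)\le0$ and
one with $H(t)\ge\tau\wmax/m$ therefore trap all thresholds simultaneously. The
width of this range costs nothing, since $\eta^w_m$ already contains a term of
order $\wmax/m$. The leading calibration constant drops from $9(2-\alpha)$ to
$\sqrt2$.

\section{Minimax Limits for Fixed-Score Calibration}

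\paragraph{The benchmark}
We use the construction of \cite{isaev}. Fix $\kappa>0$, an integer $K\ge1$,
and $2K$ distinct points $x_1,\dots,x_K,x_1',\dots,x_K'$ of $\mathcal X$ with
measurable singletons. Set
\[
Q_X=\frac1K\sum_{k=1}^K\delta_{x_k},
\qquad
P_X=\frac1{(1+\kappa)K}\sum_{k=1}^K\bigl(\delta_{x_k}+\kappa\,\delta_{x_k'}\bigr).
\]
The ratio $w$ equals $1+\kappa$ on the target atoms and $0$ elsewhere. Hence L1
holds, $\chi^2(Q_X\Vert P_X)=\kappa$ and $\rho=1+\kappa$. The reference kernel
$P^0$ is uniform on $[-1,1]$ at every $x$, and its oracle CQR score is
$S^\star(x,y)=|y|-\tau$. None of these objects depends on $m$.

A rule is a measurable map from the $m$ calibration pairs to thresholds
$\hat q_1,\dots,\hat q_K\in[-\infty,+\infty]$. Under a kernel $P_{Y\mid X}$, its
errors and its loss are
\[
e(x_k)=P_{Y\mid X=x_k}\{y:S^\star(x_k,y)\le\hat q_k\}-\tau,
\qquad
\Lambda_p=\|e\|_{L^p(Q_X)}.
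\]
Below, infima run over all rules and suprema over all kernels satisfying A1.
The sample has law $(P_X\otimes P_{Y\mid X})^{\otimes m}$. Put
\[
m_K=\frac{\rho\,\alpha\tau K}{4\min\{\alpha,\tau\}^2}.
\]

\begin{theorem}\label{th:lower}
Let $\alpha\in(0,1)$, $\kappa>0$ and $p\in[1,\infty]$.
\begin{enumerate}
\item[(a)] For every $K\ge1$ and $m\ge m_K$,
\[
\inf_{\hat q}\sup_{P_{Y\mid X}}
\PP\left(\Lambda_p\ge\frac1{16}\sqrt{\frac{\rho\,\alpha\tau K}m}\right)
\ge1-e^{-K/32}.
\]
\item[(b)] For $K=1$ and $m\ge4m_1$,
\[
\inf_{\hat q}\sup_{P_{Y\mid X}}\E\Lambda_p\ge\frac19\sqrt{\frac{\rho\,\alpha\tau}m}.
\]
\end{enumerate}
Both bounds remain true if the suprema are restricted to kernels satisfying
\textup{A1} with $(\low,\up,r_0)=(1/4,3/4,\alpha/2)$, as $P^0$ does.
\end{theorem}

See Appendix~\ref{app:lower} for the proof. Part (a) implies
\cite[Theorem~8]{isaev}, which has the constant $1/64$ and the probability
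$1-2e^{-K/32}$, for $K\ge23$ and $m>m_K$. Part (b) implies
\cite[Theorem~6]{isaev}, which has the constant $\sqrt{\log2}/8<1/9$, for
$m\ge\lceil16(\log2)m_1\rceil$.

\paragraph{Discussion}
In \cite{isaev}, each atom is either perturbed or left alone. Telling the two
cases apart then involves the numerical value of $\hat q_k$. We perturb every
atom, upward or downward, so that the threshold zero either over-covers or
under-covers by a fixed amount. A threshold on the wrong side of zero can only
do worse, so its sign is all that we need to know. If the data are independent
of the directions, each sign is wrong with probability one half, independently
across atoms, whatever the rule.

\paragraph{Atomwise calibration}
Let $N_k$ be the number of observations at $x_k$. The atomwise rule takes for
$\hat q_k$ the $\lceil(N_k+1)\tau\rceil$-th smallest of their scores, or
$+\infty$ if this rank exceeds $N_k$. For $K=1$ it is the weighted conformal
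rule.

\begin{proposition}\label{prop:match}
For every $m\ge1$ and every kernel satisfying \textup{A1}, the atomwise rule
has the following properties.
\begin{enumerate}
\item[(a)] For $1\le p<\infty$, $(\E\Lambda_p^p)^{1/p}\le C_p\sqrt{\rho K/m}$,
where $C_p=3\{1+2\Gamma(1+p/2)\}^{1/p}$.
\item[(b)] For $K=1$ and $1\le p\le\infty$,
$\E\Lambda_p\le\frac{\sqrt5}2
\bigl(\frac\rho{m+1}[1-(1-\rho^{-1})^{m+1}]\bigr)^{1/2}$.
\end{enumerate}
\end{proposition}

See Appendix~\ref{app:match} for the proof. Since $\sqrt5/2<3/2$, these bounds
contain Propositions~9 and~7 of \cite{isaev}. Together with
Theorem~\ref{th:lower}, they give the expected minimax rate $\sqrt{\rho K/m}$
for finite $p$, and for all $p$ when $K=1$.

\section{Conclusion}

The $L^p$ guarantees for CQR require the calibration sample to behave well at
only two deterministic thresholds. The minimax limits depend on a rule only
through the signs of its thresholds. These two reductions recover the results
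of \cite{isaev} from inequalities for a single sample mean and the
Cauchy--Schwarz inequality.

\appendix

\section{Preliminaries on Weighted Quantiles}

We use the inequalities of Hoeffding and Bernstein in the following form
\cite[Theorems~2.8 and~2.10]{blm}. Let $Z$ have variance at most $v$ and take
values in an interval of length $b$. Let $\bar Z$ be the mean of $m$
independent copies of $Z$. For $\ell>0$, each of the two differences
$\pm(\bar Z-\E Z)$ exceeds
\begin{equation}\label{eq:hb}
\min\Bigl\{b\sqrt{\ell/(2m)},\;\sqrt{2v\ell/m}+b\ell/(3m)\Bigr\}
\end{equation}
with probability at most $e^{-\ell}$.

\begin{lemma}\label{lem:cal}
Assume \textup{L1}. Fix a measurable real-valued score $S$, and let $G$ be its
distribution function under $Q_X\otimes P_{Y\mid X}$. Let $t\in\R$ and $\ell>0$.
\begin{enumerate}
\item[(i)] If $G(t)\le\tau-\eta(\ell)$, then with probability at least
$1-e^{-\ell}$ we have $H(t)\le0$, and hence $\hat q>t$ on $\{w>0\}$.
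\item[(ii)] If $G(t)\ge\tau+\gamma(\ell)$, then with probability at least
$1-e^{-\ell}$ we have $H(t)\ge\tau\wmax/m$, and hence $\hat q\le t$ on
$\{w>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands of $H(t)$ are i.i.d.\ with mean $G(t)-\tau$ and second moment at
most $\rho$. They lie in $[-\tau\wmax,\alpha\wmax]$, an interval of length
$\wmax$. The bounds on $H(t)$ follow from \eqref{eq:hb}, and those on $\hat q$
from \eqref{eq:dual}.
\end{proof}

\section{Proofs for Split CQR and Known Covariate Shift}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
\emph{Endpoints.}
Let $D=|\hat a-a^\star|+|\hat b-b^\star|$. The map
$z\mapsto|z-a^\star|-|z-b^\star|$ is nondecreasing, so sorting does not
increase the error: $D\le|\tilde a-a^\star|+|\tilde b-b^\star|$. By A2($p$) and
L1, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:train}
\|D\|_{L^1(Q_X)}\le\|D\|_{L^p(Q_X)}\le2\varepsilon.
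\end{equation}
Condition on a training sample satisfying \eqref{eq:train}.

\emph{Two thresholds.}
Fix $x\in\mathcal X_0$, a set of full $Q_X$-measure, and omit the argument $x$
of the endpoints. The set $\{y:\widehat S(x,y)\le t\}$ is the possibly empty
interval $[\hat a-t,\hat b+t]$. Its coverage is
\[
c_x(t)=\bigl(F_x(\hat b+t)-F_x(\hat a-t)\bigr)_+ .
\]
Since $F_x$ is Lipschitz, replacing $\hat a,\hat b$ by $a^\star,b^\star$ changes
this expression by at most $\up D(x)$. Put
\[
t_-=\frac{2\up\varepsilon+\eta}{2\low},\qquad
t_+=\frac{2\up\varepsilon+\gamma}{2\low}.
\]
By \eqref{eq:loc}, $t_-\le t_+\le r_0$ and $\tau-2\low t_-\ge0$. The lower mass
bounds in A1 therefore give
\[
c_x(-t_-)\le\tau-2\low t_-+\up D(x),
\qquad
c_x(t_+)\ge\tau+2\low t_+-\up D(x).
\]
Integrate against $Q_X$ and use \eqref{eq:train}. For the score $\widehat S$,
this yields $G(-t_-)\le\tau-\eta$ and $G(t_+)\ge\tau+\gamma$. By
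Lemma~\ref{lem:cal}, with conditional probability at least
$1-2e^{-\ell}=1-\delta/2$,
\begin{equation}\label{eq:trap}
-t_-<\hat q(x)\le t_+\qquad\text{whenever }w(x)>0.
\end{equation}
Thus \eqref{eq:train} and \eqref{eq:trap} hold on a common event of probability
at least $1-\delta$.

\emph{Length and coverage.}
On this event, let $x\in\mathcal X_0$ with $w(x)>0$. The endpoints
$\hat a-\hat q(x)$ and $\hat b+\hat q(x)$ differ from $a^\star$ and $b^\star$
by at most $D(x)+2t_+$ in total. Since
$|\widehat C(x)|=(\hat b-\hat a+2\hat q(x))_+$ and
$\Cov_{\widehat C}(x)=c_x(\hat q(x))$, we obtain
\[
\bigl||\widehat C(x)|-|C^\star(x)|\bigr|\le D(x)+2t_+,
\qquad
|\Cov_{\widehat C}(x)-\tau|\le\up\bigl(D(x)+2t_+\bigr).
\]
Finally, $\|D+2t_+\|_{L^p(Q_X)}\le2\varepsilon+2t_+$, which is the right side
of \eqref{eq:len}. This proves \eqref{eq:len} and \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
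Since $\low\le\up$, we have $2\low r_-\le\min\{\tau,2\low r_0\}$. In case (a),
$\ell>1$ gives
$\eta\le\gamma\le\sqrt{2\rho\ell/m}+4\wmax\ell/(3m)\le\eta^w_m$. In case (b),
$\eta\le\eta_m$ and $\tau/m\le s_m$, so $\gamma\le\eta_m+s_m$. In both cases
\eqref{eq:loc} holds and $\gamma$ is at most its stated replacement.
\end{proof}

\section{Proofs for Fixed-Score Calibration Limits}

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

\begin{proof}
Take $c=1/4$ in case (a) and $c=1/2$ in case (b), and set
$\xi=c\sqrt{\rho\,\alpha\tau K/m}$. In both cases the condition on $m$ says
that $\xi\le\frac12\min\{\alpha,\tau\}$.

\emph{Alternatives.}
Under the uniform law on $[-1,1]$, the function $g(y)=\ind{|y|\le\tau}-\tau$ has
mean zero and variance $\alpha\tau$. For $\sigma\in\{-1,1\}^K$, let $P^\sigma$
agree with $P^0$ off the target atoms and have density
\[
\frac12\Bigl(1+\frac{\sigma_k\,\xi\,g(y)}{\alpha\tau}\Bigr),\qquad|y|\le1,
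\]
at $x_k$. All these densities lie in $[1/4,3/4]$, as does that of $P^0$. The
oracle quantiles are therefore at distance at least $2\alpha/3$ from $\pm1$,
and A1 holds with the constants $(1/4,3/4,\alpha/2)$.

\emph{Signs.}
Fix a rule. Let $s_k=1$ if $\hat q_k\ge0$ and $s_k=-1$ otherwise, and let
$A=\#\{k:s_k=\sigma_k\}$. Under $P^\sigma$, the threshold zero has coverage
$\tau+\sigma_k\xi$ at $x_k$. Coverage is nondecreasing in the threshold, so
$s_k=\sigma_k$ forces $|e(x_k)|\ge\xi$. Hence
\begin{equation}\label{eq:sign}
\Lambda_p\ge\Lambda_1\ge\xi A/K.
\end{equation}

\emph{Change of measure.}
Draw $\sigma$ uniformly. Let $\PP_1$ be the joint law of $\sigma$ and the sample
when the responses follow $P^\sigma$, and let $\PP_0$ be their joint law when
the responses follow $P^0$. Under $\PP_0$, $\sigma$ is independent of the
sample, so
\[
A\sim\operatorname{Bin}(K,1/2).
\]
Given $\sigma$, the ratio $L=\mathrm d\PP_1/\mathrm d\PP_0$ is a product of $m$
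independent factors. A factor equals $1+\sigma_k\xi g(Y_j)/(\alpha\tau)$ if
$X_j=x_k$, and equals $1$ if $X_j$ is not a target atom. The target atoms have
total source mass $1/\rho$, so
\[
\E_0L^2=\Bigl(1+\frac{\xi^2}{\rho\,\alpha\tau}\Bigr)^m
=\Bigl(1+\frac{c^2K}m\Bigr)^m\le e^{c^2K}.
\]

In case (a), the inequalities of Cauchy--Schwarz and Hoeffding give
\[
\PP_1(A<K/4)\le\sqrt{\E_0L^2\cdot\PP_0(A<K/4)}
\le\sqrt{e^{K/16}\,e^{-K/8}}=e^{-K/32}.
\]
In case (b), $A$ is $0$ or $1$, and Cauchy--Schwarz gives
\[
\E_1A=\tfrac12+\E_0\bigl[(L-1)(A-\tfrac12)\bigr]
\ge\tfrac12-\tfrac12\sqrt{e^{1/4}-1}>\tfrac29.
\]
By \eqref{eq:sign}, we get $\PP_1(\Lambda_p\ge\xi/4)\ge1-e^{-K/32}$ in case (a)
and $\E_1\Lambda_p\ge2\xi/9$ in case (b). The left sides are averages over
$\sigma$, so each bound holds for at least one kernel $P^\sigma$. Substituting
the value of $\xi$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:match}}\label{app:match}

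\begin{proof}
Fix $k$, and let $G$ be the distribution function of the score at $x_k$. It is
continuous by A1, and $e(x_k)=G(\hat q_k)-\tau$.

(a) Put $\lambda=m/(\rho K)$. The value $\hat q_k$ is the weighted threshold for
the target $\delta_{x_k}$, whose likelihood ratio has both maximum and second
moment equal to $m/\lambda$. Let $\ell\ge1$ and $u=3\sqrt{\ell/\lambda}$. If
$u<1$, the radii \eqref{eq:radii} for this target satisfy
$\eta(\ell)\le\gamma(\ell)\le\sqrt{2\ell/\lambda}+4\ell/(3\lambda)\le u$. Apply
Lemma~\ref{lem:cal} at points where $G$ equals $\tau-u$ and $\tau+u$. If one of
these levels lies outside $(0,1)$, the corresponding side needs no proof. Hence
\[
\PP\bigl(|e(x_k)|>3\sqrt{\ell/\lambda}\bigr)\le2e^{-\ell},\qquad\ell\ge1.
\]
Integrating this tail gives $\E|e(x_k)|^p\le C_p^p\lambda^{-p/2}$. Now average
over $k$.

(b) Here we follow the calculation of \cite{isaev}. Given $N=N_1$, the coverage
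$G(\hat q_1)$ is distributed as the $j$-th smallest of $N$ independent uniform
variables, where $j=\lceil(N+1)\tau\rceil$, and equals $1$ if $j=N+1$. Its mean
$j/(N+1)$ is within $1/(N+1)$ of $\tau$, and its variance is at most
$1/(4(N+2))$. Thus $\E[e(x_1)^2\mid N]\le5/(4(N+1))$. Since
$N\sim\operatorname{Bin}(m,1/\rho)$,
\[
\E\frac1{N+1}=\int_0^1\Bigl(1-\frac{1-z}\rho\Bigr)^m\mathrm dz
=\frac\rho{m+1}\bigl[1-(1-\rho^{-1})^{m+1}\bigr].
\]
As $\Lambda_p=|e(x_1)|$, Jensen's inequality gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{areces}
F.~Areces, C.~Cheng, J.~Duchi and R.~Kuditipudi.
Two fundamental limits for uncertainty quantification in predictive inference.
\emph{Conference on Learning Theory}, PMLR 247:186--218, 2024.

\bibitem{assouad}
P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem{blm}
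S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{chen}
X.~Chen, A.~Guntuboyina and Y.~Zhang. On Bayes risk lower bounds.
\emph{Journal of Machine Learning Research}, 17, 2016.

\bibitem{duchi}
J.~C. Duchi. A few observations on sample-conditional coverage in conformal
prediction. arXiv:2503.00220, 2025.

\bibitem{dw}
J.~C. Duchi and M.~J. Wainwright. Distance-based and continuum Fano
inequalities with applications to statistical estimation. arXiv:1311.2669, 2013.

\bibitem{esposito}
A.~R. Esposito, A.~Vandenbroucque and M.~Gastpar. Lower bounds on the Bayesian
risk via information measures. arXiv:2303.12497, 2023.

\bibitem{isaev}
R.~Isaev, A.~Conrad, D.~Belomestny, E.~Moulines and S.~Samsonov.
Conformalized quantile regression and minimax limits of fixed-score calibration
under known covariate shift. arXiv:2609.24929, 2026.

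\bibitem{sharp}
M.~Pournaderi. Sharp training-conditional coverage for conformal prediction
under covariate shift. arXiv:2609.33456, 2026.

\bibitem{sketch}
M.~Pournaderi. Sketched calibration for conformal prediction under covariate
shift. arXiv:2610.09208, 2026.

\bibitem{romano}
Y.~Romano, E.~Patterson and E.~J. Cand\`es. Conformalized quantile regression.
\emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem{serfling}
R.~J. Serfling. \emph{Approximation Theorems of Mathematical Statistics}.
Wiley, 1980.

\bibitem{tibshirani}
R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es and A.~Ramdas.
Conformal prediction under covariate shift.
\emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem{vovk2012}
V.~Vovk. Conditional validity of inductive conformal predictors.
\emph{Asian Conference on Machine Learning}, PMLR 25:475--490, 2012.

\bibitem{vovk2005}
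V.~Vovk, A.~Gammerman and G.~Shafer.
\emph{Algorithmic Learning in a Random World}. Springer, 2005.

\end{thebibliography}

\end{document}
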